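\documentclass[12pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\RBS}{\overline{X}^{RBS}}
\newcommand{\Sat}{{}_{\Q}\overline{X}^{\tau}}

\begin{document}

\title[Geodesic Contraction and the Fundamental Group]{Geodesic Contraction
and the Fundamental Group of Reductive Borel-Serre and Satake
Compactifications}
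\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ga$ be an $S$-arithmetic subgroup of an almost simple, simply connected
group over a number field, acting on the associated product $X$ of symmetric
spaces and buildings. Ji, Murty, Saper and Scherk proved that the fundamental
group of the reductive Borel-Serre compactification of $\ga\bs X$, or of a
Satake compactification, is the quotient of $\ga$ by the subgroup generated by
point stabilizers. We give a short proof of their theorem in its full
generality. The geodesic action contracts a neighborhood of each point
equivariantly, and elementary covering space theory does the rest. One
argument covers all of these compactifications, all $S$, and groups with
torsion.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a symmetric space of noncompact type and let $\ga$ be an arithmetic
group acting on it. Both the reductive Borel-Serre compactification and the
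Satake compactifications of $\ga\bs X$ have the form $\ga\bs Y$, where $Y$ is
obtained by attaching smaller symmetric spaces to $X$. Boundary points of $Y$
have infinite stabilizers and $Y$ is not locally compact. So Armstrong's
formula \cite{Ar1} for the fundamental group of an orbit space does not apply
as it stands.

Ji, Murty, Saper and Scherk \cite{JMSS} showed that the formula is nevertheless
correct, even for $S$-arithmetic groups. Their proof rests on Grosche's notion
of lifting paths up to homotopy \cite{Gro}. They verify this property first
for the projection of the Borel-Serre space onto $Y$, and then for
$Y\to\ga\bs Y$ with $\ga$ neat, using tilings \cite{Sa1} in the Satake case
and induction on the number of finite places. A general $\ga$ is reached
through a neat subgroup, by combining the theorems of Grosche and Armstrong.
Later, \O rsnes Jansen \cite{OJ} recovered the reductive Borel-Serre case for
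neat arithmetic groups from a computation of the exit path $\infty$-category
(see also \cite{CJ}), and Chen and Looijenga \cite{CL} described the homotopy
type of Baily-Borel compactifications by a category. These works give more
information, but do not cover the whole of the theorem of \cite{JMSS}. Our
purpose is to prove the whole theorem directly.

We state the result in the rest of this section. Sections \ref{secArith} and
\ref{secSArith} recall the spaces involved and list what we need to know about
them. Section \ref{secMain} contains the precise theorem and its usual
corollary, and section \ref{secProof} contains the proof.

\subsection{$S$-arithmetic groups}
Fix a number field $k$ and a finite set $S$ of places containing the infinite
ones; $S_f$ denotes the set of finite places in $S$. Let $\G$ be a connected,
absolutely almost simple, simply connected $k$-group. We call
$\ga\subset\G(k)$ \emph{$S$-arithmetic} if it is commensurable with the group
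of $S$-integral points in some faithful representation, and \emph{arithmetic}
if this holds with $S_f=\emptyset$. Put $\bH=\operatorname{Res}_{k/\Q}\G$, so
that $\bH(\Q)=\G(k)$, and choose a maximal compact subgroup
$K\subset\bH(\R)$. With $X_v$ the Bruhat-Tits building of $\G(k_v)$, set
\[
X_\infty=\bH(\R)/K,\qquad X_f=\prod_{v\in S_f}X_v,\qquad X=X_\infty\times X_f .
\]

\subsection{Fundamental groups}
When $\ga$ acts on a space $Y$, write $\ga_y$ for the stabilizer of $y$ and
$\ga_{fix}$ for the normal subgroup generated by all the $\ga_y$. The theorem
of \cite{JMSS} says that
\[
\pi_1(\ga\bs Y)\cong\ga/\ga_{fix}
\]
for $\ga$ $S$-arithmetic and $Y$ the reductive Borel-Serre or a Satake
bordification of $X$. We deduce it from one local statement: every $y\in Y$
has a neighborhood which is preserved by $\ga_y$, is disjoint from its other
translates, and can be contracted $\ga_y$-equivariantly in $Y$. No path lifting
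property for $Y$, tiling, neat subgroup or induction on $S$ is needed, and the
group $\ga_{fix}$ never has to be computed. From reduction theory we use only
that the classical compactifications of arithmetic quotients are compact
Hausdorff spaces and that the action on the Borel-Serre space is proper.

\begin{rem}
The tools are old. The geodesic action is due to Borel and Serre \cite{BS1},
and geodesic retraction onto a boundary component is familiar for the
Baily-Borel compactification; see \cite{GP} and \cite{CL}. The covering space
argument of Proposition \ref{propCover} belongs with those of Armstrong
\cite{Ar2} and Noohi \cite{No}, and its use of connected fibers is the idea of
Calcut, Gompf and McCarthy \cite{CGM}. Comparing $Y$ with the contractible
Borel-Serre space is also the starting point of \cite{JMSS}. The step that
shortens the proof is Lemma \ref{lemContract}: a homotopy which is equivariant
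and respects closures of strata descends automatically from the Borel-Serre
space to $Y$.
\end{rem}

\section{The compactifications: the arithmetic case}\label{secArith}

The letters $\bP,\bQ,\bR$ denote parabolic $\Q$-subgroups of $\bH$, the group
$\bH$ itself included, and $P,Q,R$ denote their groups of real points. The
unipotent radical and Levi quotient of $\bP$ are $\bN_P$ and $\bL_P$. We write
$P=N_PA_PM_P$ for the rational Langlands decomposition determined by $K$, and
put $K_P=K\cap P\subset M_P$ and $X_P=M_P/K_P$. The simple roots of $A_P$ in
$N_P$ form a set $\Delta_P$. For $\bP\subseteq\bQ$ we have $A_Q\subseteq A_P$.
The roots in $\Delta_P$ which are trivial on $A_Q$ form a subset
$\Delta_P^Q$, and the remaining ones restrict to the elements of $\Delta_Q$.

\subsection{The Borel-Serre compactification}\label{ssBS}
The following facts are from \cite{BS1}; see also \cite{BJ}. The Borel-Serre
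space
\[
B=\coprod_{\bP}e(P),\qquad e(P)=N_P\times X_P,
\]
is a contractible manifold with corners whose interior is $X_\infty$. The
closure of $e(R)$ is the union of the $e(P)$ with $\bP\subseteq\bR$. Each
\emph{corner}
\[
B(P)=\coprod_{\bR\supseteq\bP}e(R)\cong[0,\infty)^{\Delta_P}\times N_P\times X_P
\]
is open in $B$. In these coordinates $(s,u,z)$, the point $uamK\in X_\infty$
has $s_\alpha=a^{-\alpha}$ and $z=mK_P$, and $e(R)$ is the set on which
$s_\alpha=0$ exactly for $\alpha\notin\Delta_P^R$.

The group $\bH(\Q)$ acts on $B$ by diffeomorphisms, with
$g\,e(P)=e(gPg^{-1})$; its action on $e(P)$ through $\bP(\Q)$ extends to a
continuous action of $P$. An arithmetic subgroup $\Lambda$ acts properly on
$B$ with compact quotient. In particular $\Lambda$ preserves a Riemannian
metric on $B$, and hence a distance function which defines the topology.

\subsection{The reductive Borel-Serre and Satake compactifications}
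Each of these comes from an $\bH(\Q)$-equivariant surjection
\[
p\colon B\longrightarrow Y_\infty ,
\]
where $Y_\infty$ has the quotient topology, as in \cite{JMSS}. We set up
common notation for the two cases.

For the reductive Borel-Serre space $Y_\infty=\RBS_\infty$ \cite[\S4]{Zu1}, the
map $p$ is the projection $N_P\times X_P\to X_P$ on each $e(P)$. Here we put
\[
\bP^\dag=\bP,\qquad Y_P=X_P,\qquad \bC_P=\bN_P .
\]

For the Satake space $Y_\infty=\Sat_\infty$, let $(\tau,V)$ be an irreducible
representation of $\bH(\R)$ which is nontrivial on every noncompact simple
factor and has a $K$-fixed vector $w\ne0$. As in \cite{JMSS}, the closure of
$X_\infty$ under $gK\mapsto[\tau(g)w]\in\mathbb P(V)$ is assumed to be
geometrically rational \cite{Ca,Sa2}. Each $\bP$ determines a boundary
component $Y_P=X_{P,\tau}$, which is a $P$-orbit in $\mathbb P(V^{N_P})$. Its
normalizer is a parabolic $\Q$-subgroup $\bP^\dag\supseteq\bP$, and
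$Y_{P^\dag}=Y_P$. There is a normal $\Q$-subgroup
$\bL_{P,\tau}\subseteq\bL_P$, which we may take to contain the center, such
that $Y_P$ is the symmetric space of $\bL_P/\bL_{P,\tau}$. Correspondingly
$X_P=Y_P\times W_{P,\tau}$. The space $Y_\infty$ is the union of the $Y_P$,
and $p$ is the projection $N_P\times Y_P\times W_{P,\tau}\to Y_P$ on each
$e(P)$ \cite{Zu2}. Here $\bC_P$ denotes the inverse image of $\bL_{P,\tau}$ in
$\bP$.

\subsection{Common properties}
Call $\bQ$ \emph{saturated} if $\bQ^\dag=\bQ$. We always give $Y_Q$ its
manifold topology. In both cases the following hold, for $\bQ$ saturated and
$\Lambda$ arithmetic.
\begin{enumerate}[label=(P\arabic*)]
\item\label{Pstrata} $Y_\infty$ is the disjoint union of the $Y_Q$, and
$gY_Q=Y_{gQg^{-1}}$ for $g\in\bH(\Q)$. Each $Y_Q$ is a simply connected
symmetric space of nonpositive curvature on which $\bQ(\Q)$ acts by
isometries. The map $p$ restricts to a product projection
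$e(P)\to Y_{P^\dag}$; in particular the inclusion $Y_Q\to Y_\infty$ is
continuous.
\item\label{Pfix} $\bC_Q(\Q)$ fixes $Y_Q$ pointwise, the fibers of
$e(Q)\to Y_Q$ are the orbits of $\bC_Q(\R)^0$, and
$(\Lambda\cap Q)/(\Lambda\cap\bC_Q(\Q))$ acts properly on $Y_Q$.
\item\label{Pcorner} If $\bP^\dag=\bQ$ and $\bP\subseteq\bR\subseteq\bQ$, then
$p(s,u,z)=p(0,u,z)$ at all points $(s,u,z)$ of $e(R)\subseteq B(P)$. Hence
$\bR^\dag=\bQ$.
\item\label{Phaus} $\Lambda\bs Y_\infty$ is Hausdorff.
\end{enumerate}
Properties \ref{Pstrata} and \ref{Pfix} restate the constructions, together
with the discreteness of arithmetic groups. Property \ref{Phaus} is the
classical theorem that these quotients are compactifications: see
\cite[(4.2)]{Zu1} in the reductive Borel-Serre case, and \cite{Sat,Ca}
together with \cite{Zu2} in the Satake case.

Property \ref{Pcorner} is trivial in the reductive Borel-Serre case. In the
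Satake case it can be read off from the coordinate form of $p$. The weights of
$A_P$ on $V$ are of the form $\mu=\lambda-\sum n_\alpha(\mu)\alpha$ with
integers $n_\alpha(\mu)\ge0$, the $\lambda$-weight space is $V^{N_P}$, and the
component $w_\lambda$ of $w=\sum w_\mu$ is nonzero. On $B(P)$ the map $p$ is
the continuous extension of the embedding of $X_\infty$, namely
\[
p(s,u,mK_P)=\Bigl[\tau(um)\sum_\mu\Bigl(\prod_{\alpha\in\Delta_P}
s_\alpha^{n_\alpha(\mu)}\Bigr)w_\mu\Bigr].
\]
On $e(R)$ we have $s_\alpha=0$ for $\alpha\notin\Delta_P^Q$, so the only
surviving terms have $n_\alpha(\mu)=0$ for these $\alpha$, that is,
$w_\mu\in V^{N_Q}$. But $V^{N_Q}=V^{N_P}$, because these spaces are
irreducible under $Q$ and $P$ respectively and so are both spanned by
$Y_Q=Y_P$. Thus only $w_\lambda$ survives, as asserted.

\begin{lem}\label{lemFiber}
Let $\bQ$ be saturated and $y\in Y_Q$. The fiber $F=p^{-1}(y)$ is connected,
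and $\bC_Q(\Q)b$ is dense in $F$ for every $b\in F\cap e(Q)$.
\end{lem}

\begin{proof}
Any point of $F$ has the form $(0,u,z)\in e(P)$ with $\bP^\dag=\bQ$. By
\ref{Pcorner} it is a limit of points $(s,u,z)\in F\cap e(Q)$. So the
connected set $F\cap e(Q)=\bC_Q(\R)^0b$ is dense in $F$. Finally, the rational
points of a connected linear algebraic $\Q$-group are dense in its real points
\cite[Theorem 7.7]{PR}; apply this to the identity component of $\bC_Q$.
\end{proof}

\section{The compactifications: the $S$-arithmetic case}\label{secSArith}

We need only the basic properties of buildings \cite{BT}. Each $X_v$ is a
locally finite $\mathrm{CAT}(0)$ complex on which $\G(k_v)$ acts by cellular
isometries. Orbits are discrete, point stabilizers are compact and open, and
every relatively compact subgroup has a fixed point. It follows that $X_f$ is
locally compact and locally path-connected, and that moving points along
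geodesics contracts $X_f$ to any $x\in X_f$, equivariantly for the stabilizer
of $x$. If $\ga$ is $S$-arithmetic, then $\ga_x$ is the intersection of $\ga$
with a compact open subgroup of $\prod_{v\in S_f}\G(k_v)$, and so is
arithmetic.

The bordifications of $X$ defined in \cite{JMSS} are
\[
\RBS=\RBS_\infty\times X_f,\qquad \Sat=\Sat_\infty\times X_f ,
\]
with the diagonal action of $\G(k)$. We write $Y=Y_\infty\times X_f$ for
either one. Since $X_f$ is locally compact, the map
$p\times\mathrm{id}\colon B\times X_f\to Y$ is a quotient map. The projections
$X_P\to X_{P,\tau}$ induce a continuous equivariant surjection $\RBS\to\Sat$.

\section{The fundamental group of the compactifications}\label{secMain}

Let $\ga_{fix,RBS}$ and $\ga_{fix,\tau}$ be the groups $\ga_{fix}$ for the
actions on $\RBS$ and $\Sat$. The following is Theorem 5.1 of \cite{JMSS}. We
prove it in \S\ref{secProof}.

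\begin{thm}\label{thmMain}
Let $\ga\subset\G(k)$ be any $S$-arithmetic subgroup and let $x_0\in X$.
Sending $\gamma\in\ga$ to the image of a path in $X$ from $x_0$ to
$\gamma x_0$ defines the horizontal isomorphisms in a commutative diagram
\[
\begin{CD}
\ga/\ga_{fix,RBS} @>\cong>> \pi_1(\ga\bs\RBS)\\
@VVV @VVV\\
\ga/\ga_{fix,\tau} @>\cong>> \pi_1(\ga\bs\Sat).
\end{CD}
\]
The vertical maps, induced by the inclusion
$\ga_{fix,RBS}\subseteq\ga_{fix,\tau}$ and the projection $\RBS\to\Sat$, are
surjective.
\end{thm}

The description by elementary matrices \cite[Corollary 5.3]{JMSS} follows at
once. Let $E_Y\ga$ be generated by those elements of the groups
$\ga\cap\bC_Q(\Q)$, with $\bQ$ saturated, which lie in a compact subgroup of
$\G(k_v)$ for every $v\in S_f$. For $Y=\Sat$ this is the group $E_\tau\ga$ of
\cite{JMSS}. A unipotent element satisfies the last condition automatically,
by the binomial expansion of its powers. So for $Y=\RBS$ we get the group
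$E\ga$ generated by the intersections of $\ga$ with the unipotent radicals of
parabolic $k$-subgroups. Recall that $\ga$ is \emph{neat} if the eigenvalues
of each of its elements, in a faithful representation of $\G$, generate a
torsion-free group.

\begin{cor}
The group $\pi_1(\ga\bs Y)$ is a quotient of $\ga/E_Y\ga$, and is isomorphic
to $\ga/E_Y\ga$ when $\ga$ is neat.
\end{cor}

\begin{proof}
A generator of $E_Y\ga$ fixes some $Y_Q$ pointwise and fixes a point of $X_f$,
so $E_Y\ga\subseteq\ga_{fix}$. Now let $\ga$ be neat and let $\gamma\in\ga$ fix
$(y,x)\in Y_Q\times X_f$. By \ref{Pfix}, applied to $\Lambda=\ga_x$, the image
of $\gamma$ in $\bQ/\bC_Q$ has finite order. This quotient is either $\bL_Q$
or a product of $\Q$-simple factors of its adjoint group, so the projection
comes from a morphism of $k$-groups. Morphisms preserve neatness
\cite[\S17.3]{Bo}. Hence $\gamma\in\bC_Q(\Q)$, and since $\gamma$ fixes $x$ it
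is a generator of $E_Y\ga$.
\end{proof}

\section{Proof of the main theorem}\label{secProof}

We first reduce the theorem to the existence of suitable neighborhoods
(Proposition \ref{propCover}). We then construct a flow on $B$
(Lemma \ref{lemFlow}), choose the neighborhoods (Lemma \ref{lemNbhd}), and use
the flow to contract them (Lemma \ref{lemContract}).

The case to keep in mind is the cusp $\infty$ of the upper half-plane. A small
horoball, together with $\infty$, is disjoint from its translates by elements
not fixing the cusp. As $t\to0$, the maps $x+iy\mapsto x+iy/t$ contract it to
$\infty$, and they commute with the stabilizer. In higher rank the same flow
ends on a boundary component, which we then contract along its own geodesics.

\begin{prop}\label{propCover}
Let $T\to Y$ be a quotient map with connected fibers, where $T$ is simply
connected and locally path-connected. Let a group $\ga$ act on $Y$ by
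homeomorphisms. Assume that each $y\in Y$ has an open neighborhood $U$ such
that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itemA} $\gamma U=U$ for $\gamma\in\ga_y$, and
$\gamma U\cap U=\emptyset$ for all other $\gamma\in\ga$;
\item\label{itemB} the inclusion $U\to Y$ is homotopic to the constant map $y$
through $\ga_y$-equivariant maps.
\end{enumerate}
Then $\ga/\ga_{fix}\cong\pi_1(\ga\bs Y)$, where $\gamma$ corresponds to the
image of any path from a base point $y_0$ to $\gamma y_0$.
\end{prop}

\begin{proof}
Put $Z=\ga\bs Y$ and $Z'=\ga_{fix}\bs Y$. As quotients of $T$, the spaces $Y$,
$Z'$ and $Z$ are path-connected and locally path-connected, so covering space
theory applies to them \cite[\S1.3]{Ha}. Since $\ga_y\subseteq\ga_{fix}$,
condition \ref{itemA} shows that the image of $U$ in $Z'$ is disjoint from its
translates by nontrivial elements of $\ga/\ga_{fix}$. Thus $Z'\to Z$ is a
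regular covering with group $\ga/\ga_{fix}$, and it suffices to show that $Z'$
is simply connected.

By \ref{itemA}, $\ga_y\bs U$ is an open subset of $Z$, and by \ref{itemB} its
inclusion in $Z$ is null-homotopic. So $Z$ is semilocally simply connected and
has a universal cover $\widetilde Z$. Lift $T\to Z$ to $\widetilde Z$. The
lift is constant on the connected fibers of $T\to Y$, and therefore descends
to a lift $f\colon Y\to\widetilde Z$ of the map $Y\to Z$. If $\gamma$ has a
fixed point, then $f\circ\gamma$ and $f$ are two lifts which agree at that
point, so $f\circ\gamma=f$. Hence $f$ descends to $Z'$. The covering $Z'\to Z$
thus factors through $\widetilde Z$, and the injection
$\pi_1(Z')\to\pi_1(Z)$ is trivial.
\end{proof}

We return to $p\colon B\to Y_\infty$. For the next three lemmas, fix a
saturated $\bQ$ and a point $y\in Y_Q$, and put
\[
D=\bigcup_{\bP^\dag=\bQ}B(P).
\]
This is a $\bQ(\Q)$-invariant open neighborhood of $p^{-1}(Y_Q)$, and it is a
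union of strata $e(R)$. Because parabolic subgroups are self-normalizing,
\ref{Pstrata} shows that the stabilizer $\bH(\Q)_y$ lies in $\bQ(\Q)$.

\begin{lem}\label{lemFlow}
There is a $\bQ(\Q)$-equivariant homotopy $\phi_t\colon D\to D$, $0\le t\le1$,
such that $\phi_1$ is the identity, $\phi_0$ is a retraction onto
$p^{-1}(Y_Q)$, and $\phi_t(e(R))\subseteq\overline{e(R)}$ whenever
$e(R)\subseteq D$. The map $r=p\circ\phi_0\colon D\to Y_Q$ is continuous.
\end{lem}

\begin{proof}
For $0<t\le 1$ let $a_t\in A_Q$ satisfy $a_t^{-\alpha}=t$ for all
$\alpha\in\Delta_Q$. Define $\phi_t$ on $X_\infty$ by the geodesic action,
\[
\phi_t(qK)=qa_tK\qquad(q\in Q).
\]
This is well defined since $K_Q$ centralizes $A_Q$, and it commutes with $Q$.
In a corner $B(P)$ with $\bP^\dag=\bQ$, it multiplies $s_\alpha$ by $t$ for
$\alpha\notin\Delta_P^Q$ and leaves the other coordinates alone. This formula
extends continuously to $B(P)\times[0,1]$. Since $X_\infty\times(0,1]$ is
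dense, the extensions agree on overlaps and commute with $\bQ(\Q)$.

By the formula, $\phi_t$ preserves $e(R)\subseteq B(P)$ for $t>0$, while
$\phi_0$ maps $e(R)$ to $e(R\cap Q)$ and fixes $e(P)$ pointwise. By
\ref{Pcorner}, $e(R\cap Q)\subseteq p^{-1}(Y_Q)$ and $r(s,u,z)=p(0,u,z)$. The
last expression is continuous by \ref{Pstrata}.
\end{proof}

\begin{lem}\label{lemNbhd}
For any arithmetic subgroup $\Lambda$, the point $y$ has an open neighborhood
$U\subseteq Y_\infty$ which satisfies \ref{itemA} for $\Lambda$ and has
$p^{-1}(U)\subseteq D$.
\end{lem}

\begin{proof}
Let $F=p^{-1}(y)$, and let $F^*$ be the union of the other fibers $\gamma F$,
$\gamma\in\Lambda\setminus\Lambda_y$. We claim that $F$ has a neighborhood
which misses $F^*$. Suppose that $\gamma F$ meets a stratum $e(R)\subseteq D$,
and choose $\bP\subseteq\bR$ with $\bP^\dag=\bQ$. Then
$\bR^\dag=\gamma\bQ\gamma^{-1}$, so the conjugate parabolic subgroups $\bQ$
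and $\gamma\bQ\gamma^{-1}$ both contain $\bP$. They are therefore equal, so
$\gamma\in Q$ and $r(\gamma F)=\{\gamma y\}$. By \ref{Pfix}, $y$ has a
neighborhood $\Omega$ in $Y_Q$ containing no other point of
$(\Lambda\cap Q)y$. Then $r^{-1}(\Omega)$ misses $F^*$, which proves the
claim.

Now take a $\Lambda$-invariant distance $d$ on $B$ (\S\ref{ssBS}) and form the
Dirichlet set
\[
O=\{\,b\in D\mid d(b,F)<d(b,F^*)\,\}.
\]
It is open and $\Lambda_y$-invariant, and it contains $F$ by the claim. For
$\gamma\in\Lambda\setminus\Lambda_y$ we have $\gamma O\cap O=\emptyset$, since
a common point would be strictly closer to each of $F$ and $\gamma F$ than to
the other. Consequently
\[
U=\{\,y'\in Y_\infty\mid p^{-1}(y')\subseteq O\,\}
\]
contains $y$, satisfies \ref{itemA}, and has $p^{-1}(U)\subseteq D$.

It remains to see that $U$ is open. The map
$\Lambda\bs B\to\Lambda\bs Y_\infty$ goes from a compact space to a Hausdorff
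space, so it is closed. Hence $J=p(B\setminus\Lambda O)$ is closed in
$Y_\infty$. A fiber over a point outside $J$ lies in the disjoint union of the
translates of $O$; being connected, it lies in just one of them. Thus
$p^{-1}(U)=O\setminus p^{-1}(J)$, which is open.
\end{proof}

Since $y$ was arbitrary, it follows that $Y_\infty$ is Hausdorff: points in
different $\Lambda$-orbits are separated by \ref{Phaus}, and points in the
same orbit by Lemma \ref{lemNbhd}.

\begin{lem}\label{lemContract}
Let $U$ be an open neighborhood of $y$ in $Y_\infty$ with
$p^{-1}(U)\subseteq D$, and let $\Lambda_y\subseteq\bH(\Q)_y$ be a subgroup
preserving $U$. Then the inclusion $U\to Y_\infty$ is homotopic to the
constant map $y$ through $\Lambda_y$-equivariant maps.
\end{lem}

\begin{proof}
Follow $p\circ\phi_t$ from $p$ to $r$, and then contract $Y_Q$ to $y$ along
geodesics. This gives an $\bH(\Q)_y$-equivariant homotopy
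$h_t\colon D\to Y_\infty$ from $p$ to the constant map $y$. For saturated
$\bR$ with $e(R)\subseteq D$ we have
\begin{equation}\label{eqClosure}
h_t(e(R))\subseteq p\bigl(\overline{e(R)}\bigr)\subseteq\overline{Y_R}
\qquad\text{for all $t$.}
\end{equation}
During the first stage this holds by Lemma \ref{lemFlow}. During the second it
holds because $\overline{e(R)}$ contains some $e(P)$ with $\bP^\dag=\bQ$, and
$p(e(P))=Y_Q$.

We show that $h_t$ is constant on the fiber over any $y'\in U$. Say
$y'\in Y_R$ with $\bR$ saturated, and choose $b\in p^{-1}(y')\cap e(R)$; then
$e(R)\subseteq D$. An element $g\in\bC_R(\Q)$ fixes $Y_R$ pointwise, and hence
also its closure, as $Y_\infty$ is Hausdorff. By \eqref{eqClosure}, $g$ fixes
the whole path $t\mapsto h_t(b)$. In particular it fixes the endpoint $y$, so
equivariance applies and gives
\[
h_t(gb)=g\,h_t(b)=h_t(b).
\]
The points $gb$ are dense in $p^{-1}(y')$ by Lemma \ref{lemFiber}. So $h_t$ is
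constant on this fiber.

Finally $p^{-1}(U)\times[0,1]\to U\times[0,1]$ is a quotient map, since $U$ is
open and $[0,1]$ is compact. Therefore $h_t$ descends to the required
homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thmMain}}]
We apply Proposition \ref{propCover} to $T=B\times X_f\to Y$. The space $T$ is
contractible and locally path-connected, and the fibers are connected by Lemma
\ref{lemFiber}.

Let $(y,x)\in Y_\infty\times X_f$. The group $\Lambda=\ga_x$ is arithmetic,
and the stabilizer of $(y,x)$ in $\ga$ is $\Lambda_y$. Let $U$ be the
neighborhood of $y$ given by Lemma \ref{lemNbhd}. As the orbit $\ga x$ is
discrete, a small open ball $U_f$ about $x$ is $\Lambda$-invariant and is
disjoint from $\gamma U_f$ for $\gamma\in\ga\setminus\Lambda$. So
$U\times U_f$ satisfies \ref{itemA}. It satisfies \ref{itemB} as well: use
Lemma \ref{lemContract} on the first factor and geodesic contraction to $x$ on
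the second.

This gives both horizontal isomorphisms. The projection $\RBS\to\Sat$ is
equivariant, so $\ga_{fix,RBS}\subseteq\ga_{fix,\tau}$. It is the identity on
$X$, and the two isomorphisms are defined by the same paths in $X$, so the
diagram commutes. The left vertical map is surjective, and hence so is the
right.
\end{proof}

\begin{rem}
Conditions \ref{itemA} and \ref{itemB} pass to subgroups. Theorem
\ref{thmMain} therefore holds for every subgroup of an $S$-arithmetic group,
whatever its index. The trivial subgroup shows that $\RBS$ and $\Sat$ are
simply connected, a fact which serves as an intermediate step in \cite{JMSS}.
\end{rem}

\end{document}
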